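\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\supp}{{\rm supp}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\begin{document}

\title{Colorings without infinite monochromatic boxes in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}


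\begin{abstract}
Let $\Theta_d$ be the least cardinal $\lambda$ such that every coloring of
$\lambda^d$ with countably many colors is constant on a product of $d$ infinite
sets. Todorcevic asked if ZFC proves any of the bounds
$\Theta_d\leq\aleph_{d+1}$. We show that already for $d=3$ it proves no bound of
the form $\aleph_\alpha$, $\alpha<\omega_1$. Over a model of GCH we add,
preserving cofinalities, a coloring of pairs from $\aleph_\alpha$ with countably
many colors in which every complete tripartite graph with infinite parts gets
infinitely many colors. Consequently, the continuum may be $\aleph_{\alpha+1}$
while some countable coloring of the reals has no monochromatic set $X+Y+Z$ with
$X,Y,Z$ infinite.
\end{abstract}

\maketitle

\section{Introduction}
A {\em box\/} in $\lambda^d$ is a product of $d$ infinite subsets of $\lambda$.
Following Todorcevic \cite[Remark 9.3.3]{To07}, let $\Theta_d$ be the least
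cardinal $\lambda$ such that every function $f:\lambda^d\longrightarrow\omega$ is
constant on a box. It is known that
\[\aleph_d\leq\Theta_d\leq\beth_{d-1}^+\]
(see Lambie-Hanson \cite[Section 5]{LH}), so GCH gives $\Theta_d=\aleph_d$.

If the continuum is large, then this upper bound says little, and one would like
a bound in terms of alephs. Todorcevic \cite{To91} proved that Chang's Conjecture
holds if and only if $\Theta_2=\aleph_2$ in every ccc forcing extension. Thus
$\Theta_2\geq\aleph_3$ is consistent, and stepping up (see \cite[Section 5]{LH})
gives the consistency of $\Theta_d\geq\aleph_{d+1}$ for all $d\geq 2$. We know of
no better published lower bound. In the other direction, Lambie-Hanson
\cite[Theorem 5.4]{LH} showed that the Erd\H{o}s--Rado upper bound, as computed
in the ground model, survives adding any number of Cohen reals. The following
question is asked in \cite[Section 9.3]{To07}.
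\begin{enumerate}
\item[$(\diamondsuit)$] Is any of the inequalities $\Theta_2\leq\aleph_3$,
$\Theta_3\leq\aleph_4$, $\Theta_4\leq\aleph_5,\ldots$ provable in ZFC?
\end{enumerate}

We show that all of these inequalities from the second one on are unprovable, and
that they remain so if the right hand side is raised to $\aleph_\omega$, or to any
$\aleph_\alpha$ with $\alpha<\omega_1$. The counterexample comes from a coloring
of {\em pairs}. For each successor cardinal $\lambda<\aleph_{\omega_1}$ we force
the following statement.
\begin{enumerate}
\item[$(\heartsuit)_\lambda$] There is $h:[\lambda]^2\longrightarrow\omega$ such
that, whenever $A_0,A_1,A_2\subseteq\lambda$ are infinite and pairwise disjoint,
the set $\{h(x,y):x\in A_i,\ y\in A_j,\ i<j<3\}$ is infinite.
\end{enumerate}
The argument needs all three sets, and it gives no information about $\Theta_2$.

A related construction is the forcing of Ros{\l}anowski and Shelah
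\cite[Section 5]{RoSh}, which descends from Shelah \cite{Sh522}. For
$\alpha<\omega_1$, it adds a Borel set with $\aleph_\alpha$ many, but not
perfectly many, pairwise overlapping translations. Its conditions carry a coloring
of pairs which, together with a system of open sets, governs the splitting rank of
larger finite sets. From there we take the device of giving fresh colors to new
pairs. We use it for the following principle.
\begin{enumerate}
\item[$(\spadesuit)$] A generic coloring of pairs can control a given function of
many variables. When two conditions are amalgamated, a finite set which lies in
neither of them contains a new pair, and the color of that pair is ours to choose.
\end{enumerate}
In \cite{RoSh} the contradiction comes from a rank that drops when a suitable
point is split. Here the quantity that drops is the number of colors. With a
Kurepa family at hand, splitting a point of the third set trades a coloring of
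pairs with $\mu^+$ colors for a coloring with $\mu$ colors. The price is an
increase in the number of variables, and if it were paid at each step we would get
bounds that grow with the dimension. However, $(\spadesuit)$ applied at $\mu$
brings the number of variables back to two. So the descent can be repeated through
all cardinals below $\lambda$ while the dimension stays three.

Forcing at many cardinals at once, with small conditions constrained by larger
ones, is a method of Baumgartner \cite{Ba76}. Related descents through the
cardinals $\aleph_n$ were used by Zapletal \cite{Za97} for almost disjoint
functions, and by Komj\'ath and Shelah \cite{KoSh} for set mappings. The part of
our conditions which adds a Kurepa family is standard.

The second section contains one step of the descent, and in the third we arrange
the steps along a countable tree. The fourth section adds all objects needed at the
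uncountable cardinals. In the fifth section a ccc forcing completes the proof of
the main result, Theorem \ref{main}. The sixth section transfers it to Abelian
groups, and the last one collects the consequences and two problems.
\bigskip

\noindent{\bf Notation}:\qquad For the basic facts on forcing and
$\Delta$--systems we refer to Kunen \cite{Ku}. As in \cite{RoSh}, $p\leq q$ means
that $q$ is the stronger condition.
\begin{enumerate}
\item The letters $\kappa,\lambda,\mu,\theta$ denote infinite cardinals, and
$\beta,\gamma,\delta,\xi$ denote ordinals. Elements of $\lambda$ thought of as
points are called $x,y,z$. A {\em successor cardinal\/} is always uncountable.
\item For a function $k$ on $[w]^2$ we write $k(x,y)$ instead of $k(\{x,y\})$.
\item Finite sequences of cardinals are called $\sigma,\tau$.
\item A pair is {\em new\/} for sets $w^0,w^1$ if it has one element in
$w^0\setminus w^1$ and the other in $w^1\setminus w^0$. Each subset of
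$w^0\cup w^1$ is included in $w^0$, or is included in $w^1$, or includes a new
pair.
\end{enumerate}

\section{Triads and systems}
Let $\lambda$ be an uncountable cardinal. For each infinite cardinal $\mu<\lambda$
fix an injection $\pi_\mu:\mu\times\mu\times\mu\longrightarrow\mu$ and injections
$e^\mu_\gamma:\gamma+1\longrightarrow\mu$ (for $\gamma<\mu^+$).

\begin{definition}
\begin{enumerate}
\item For $w\subseteq\lambda$ let
\[Q(w)=\big\{(z,z',x,y)\in w^4: x\neq y\ \wedge\
\{z,z'\}\cap\{x,y\}=\emptyset\big\}.\]
(Note that $z=z'$ is allowed.) If $k$ maps $[w]^2$ to the ordinals and
$s\in Q(w)$, then $k^+(s)$ is the largest value of $k$ on a pair of distinct
entries of $s$.
\item A {\em triad\/} is a triple $\bar{A}=(A_0,A_1,A_2)$ of pairwise disjoint
infinite subsets of $\lambda$. Its {\em edges\/} are the pairs $\{x,y\}$ with
$x\in A_i$, $y\in A_j$ and $i\neq j$.
\item The {\em test sets\/} of $\bar{A}$ are the sets
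\[\begin{array}{l}
S_{i,j,\ell}=\{(z,z,x,y):z\in A_i,\ x\in A_j,\ y\in A_\ell\},\\[2pt]
S^{z,z'}_{j,\ell}=\{(z,z',x,y):x\in A_j,\ y\in A_\ell\},
\end{array}\]
where $\{i,j,\ell\}=\{0,1,2\}$ and, in the second line, $z,z'$ are distinct
elements of $A_i$.
\item A function with domain $Q(\lambda)$ is {\em tame on $\bar{A}$\/} if it takes
finitely many values on each test set of $\bar{A}$.
\end{enumerate}
\end{definition}

\begin{observation}
\label{obs}
Let $\bar{A}$ be a triad.
\begin{enumerate}
\item If an ordinal valued function $k$ on $[\lambda]^2$ takes finitely many
values on the edges of $\bar{A}$, then $k^+$ is tame on $\bar{A}$.
\item The function $(z,z',x,y)\mapsto z$ is not tame on $\bar{A}$.
\end{enumerate}
\end{observation}

\begin{proof}
(1)\quad Every pair of distinct entries of a member of a test set is an edge,
except for the one fixed pair $\{z,z'\}$ in the case of $S^{z,z'}_{j,\ell}$.

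\noindent (2)\quad Consider $S_{0,1,2}$.
\end{proof}

\begin{definition}
\label{system}
Let $\kappa=\mu^+\leq\lambda$ and let $\varphi$ be a function with values in
$\kappa$.
\begin{enumerate}
\item A {\em $(\kappa,\varphi)$--system\/} is a tuple $a=(w,\delta,k,t)$ such that
\begin{enumerate}
\item[$(\boxtimes)_1$] $w\subseteq\lambda$, $\delta\leq\kappa$,
$k:[w]^2\longrightarrow\delta$ and $t:w\times\delta\longrightarrow\mu$,
\item[$(\boxtimes)_2$] if $z,z'\in w$ are distinct, $\beta<\delta$ and
$t(z,\beta)=t(z',\beta)$, then $\beta\leq k(z,z')$,
\item[$(\boxtimes)_3$] for each $s\in Q(w)$, $\varphi(s)$ is defined and
$\varphi(s)\leq k^+(s)$.
\end{enumerate}
We call $w$ the {\em domain\/} and $\delta$ the {\em height\/} of $a$. The system
is {\em small\/} if $|w|\leq\mu$ and $\delta<\kappa$, and it is {\em full\/} if
$w=\lambda$ and $\delta=\kappa$.
\item A system $(w',\delta',k',t')$ {\em extends\/} $(w,\delta,k,t)$ if
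$w\subseteq w'$, $\delta\leq\delta'$, $k\subseteq k'$ and $t\subseteq t'$.
\item Systems $(w^0,\delta^0,k^0,t^0)$ and $(w^1,\delta^1,k^1,t^1)$ are
{\em aligned\/} if $\delta^0=\delta^1$ and both $k^0\cup k^1$ and $t^0\cup t^1$
are functions.
\item For a $(\kappa,\varphi)$--system $a=(w,\delta,k,t)$ we define
$\partial_a\varphi:Q(w)\longrightarrow\mu$ by
$\partial_a\varphi(s)=\pi_\mu\big(\psi_0(s),\psi_1(s),\psi_2(s)\big)$, where for
$s=(z,z',x,y)$
\[\begin{array}{l}
\psi_0(s)=e^\mu_{k^+(s)}\big(\varphi(s)\big),\\[4pt]
\psi_1(s)=t\big(z,k(x,y)\big),\\[4pt]
\psi_2(s)=\left\{\begin{array}{ll}
e^\mu_{k(z,z')}\big(k(x,y)\big)&\mbox{if $z\neq z'$ and }k(x,y)\leq k(z,z'),\\
0&\mbox{otherwise.}
\end{array}\right.
\end{array}\]
\end{enumerate}
\end{definition}

Directly from the definition, if $a'$ extends $a$ and $\varphi\subseteq\varphi'$,
then $\partial_a\varphi\subseteq\partial_{a'}\varphi'$. The next lemma is the step
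from $\mu^+$ colors to $\mu$ colors.

\begin{lemma}
\label{descent}
Suppose that $\kappa=\mu^+\leq\lambda$,
$\varphi:Q(\lambda)\longrightarrow\kappa$ and $a=(\lambda,\kappa,k,t)$ is a full
$(\kappa,\varphi)$--system. If $\partial_a\varphi$ is tame on a triad $\bar{A}$,
then so is $\varphi$.
\end{lemma}

\begin{proof}
Since $\pi_\mu$ is one-to-one, the functions $\psi_0,\psi_1,\psi_2$ are tame on
$\bar{A}$.

Let $\{i,j,\ell\}=\{0,1,2\}$ and let $N$ be the number of values of $\psi_1$ on
$S_{i,j,\ell}$. Fix $Z\subseteq A_i$ with $|Z|=N+1$. Suppose $x\in A_j$,
$y\in A_\ell$, and put $\beta=k(x,y)$. For $z\in Z$ we have
$t(z,\beta)=\psi_1(z,z,x,y)$, so there are distinct $z,z'\in Z$ with
$t(z,\beta)=t(z',\beta)$. By $(\boxtimes)_2$ we get $\beta\leq k(z,z')$, and hence
\[k(x,y)=\big(e^\mu_{k(z,z')}\big)^{-1}\big(\psi_2(z,z',x,y)\big).\]
There are finitely many choices of $z,z'\in Z$, and for each of them $\psi_2$ takes
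finitely many values on $S^{z,z'}_{j,\ell}$. Therefore the set
$\{k(x,y):x\in A_j,\ y\in A_\ell\}$ is finite.

Thus $k$ takes finitely many values on the edges of $\bar{A}$, and $k^+$ is tame by
Observation \ref{obs}(1). Since
$\varphi(s)=\big(e^\mu_{k^+(s)}\big)^{-1}\big(\psi_0(s)\big)$ for all
$s\in Q(\lambda)$, the function $\varphi$ is tame too.
\end{proof}

The principle $(\spadesuit)$ will be used in the following form.

\begin{lemma}
\label{amalg}
Suppose that $\kappa=\mu^+\leq\lambda$ and $a^\ell=(w^\ell,\delta,k^\ell,t^\ell)$
(for $\ell<2$) are aligned small $(\kappa,\varphi)$--systems. Let $w=w^0\cup w^1$
and assume that $\varphi$ is defined on $Q(w)$. Then for every $\gamma_0<\kappa$
there is a small $(\kappa,\varphi)$--system with domain $w$ and height above
$\gamma_0$ which extends both $a^0$ and $a^1$.
\end{lemma}

\begin{proof}
As $|Q(w)|\leq\mu$, we may choose $\gamma<\kappa$ such that $\gamma\geq\gamma_0$,
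$\gamma\geq\delta$ and $\gamma\geq\varphi(s)$ for all $s\in Q(w)$. Extend
$k^0\cup k^1$ to $k:[w]^2\longrightarrow\gamma+1$ by giving the value $\gamma$ to
all pairs new for $w^0,w^1$. Extend $t^0\cup t^1$ to
$t:w\times(\gamma+1)\longrightarrow\mu$ so that $t(\cdot,\beta)$ is one-to-one on
$w$ whenever $\delta\leq\beta\leq\gamma$. We check that $(w,\gamma+1,k,t)$ is as
required.

If $z\neq z'$ and $t(z,\beta)=t(z',\beta)$, then $\beta<\delta$. Either
$\{z,z'\}$ is included in one of $w^0,w^1$, or $k(z,z')=\gamma$. In both cases
$\beta\leq k(z,z')$, so $(\boxtimes)_2$ holds. If $s\in Q(w)$ belongs to neither
$Q(w^0)$ nor $Q(w^1)$, then two of its entries form a new pair, and
$k^+(s)=\gamma\geq\varphi(s)$. Hence $(\boxtimes)_3$ holds.
\end{proof}

\section{The tree of cardinals}
From now until the end of Section 5 we keep the following.

\begin{hypothesis}
\label{hyp}
\begin{enumerate}
\item $\lambda<\aleph_{\omega_1}$ is a successor cardinal. Thus every infinite
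cardinal below $\lambda$ is $\omega$, or a successor, or a singular cardinal of
cofinality $\omega$.
\item For each singular $\mu<\lambda$, $\langle\mu^{(n)}:n<\omega\rangle$ is a
fixed increasing sequence of successor cardinals with supremum $\mu$.
\end{enumerate}
\end{hypothesis}

At a singular cardinal the descent has to branch. We give each branch its own
systems, so that every system depends on only finitely many others.

\begin{definition}
We define a tree $\cT$ of non-empty finite sequences of successor cardinals. For
$\sigma\in\cT$, its last term is called $\kappa_\sigma$, and $\mu_\sigma$ is the
cardinal such that $\kappa_\sigma=\mu_\sigma^+$. The root of $\cT$ is
$\langle\lambda\rangle$. Given $\sigma\in\cT$,
\begin{itemize}
\item if $\mu_\sigma=\omega$, then $\sigma$ has no children,
\item if $\mu_\sigma$ is a successor, then the only child of $\sigma$ is
$\sigma\conc\langle\mu_\sigma\rangle$,
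\item if $\mu_\sigma$ is singular, then the children of $\sigma$ are
$\sigma\conc\langle\mu_\sigma^{(n)}\rangle$ for $n<\omega$.
\end{itemize}
A {\em subtree\/} is a (possibly empty) subset of $\cT$ closed under non-empty
initial segments.
\end{definition}

Note that $\cT$ is countable, and that $\kappa_\tau<\kappa_\sigma$ whenever $\tau$
is a child of $\sigma$.

\begin{definition}
\label{scheme}
A {\em scheme\/} on a subtree $\cS$ is a sequence
$p=\langle a^p_\sigma:\sigma\in\cS\rangle$, where
$a^p_\sigma=(w^p_\sigma,\delta^p_\sigma,k^p_\sigma,t^p_\sigma)$, satisfying the
following demands. The functions $\varphi^p_\sigma,\psi^p_\sigma$ on
$Q(w^p_\sigma)$ are defined by them, by recursion on the length of $\sigma$.
\begin{enumerate}
\item[$(\circledast)_1$] If $\tau\in\cS$ is a child of $\sigma$, then
$w^p_\tau\subseteq w^p_\sigma$.
\item[$(\circledast)_2$] If $\sigma$ is the root, then
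$\varphi^p_\sigma(z,z',x,y)=z$.
\item[$(\circledast)_3$] $a^p_\sigma$ is a
$(\kappa_\sigma,\varphi^p_\sigma)$--system, and
$\psi^p_\sigma=\partial_{a^p_\sigma}\varphi^p_\sigma$.
\item[$(\circledast)_4$] If $\tau\in\cS$ is a child of $\sigma$ and
$s\in Q(w^p_\tau)$, then $\varphi^p_\tau(s)=\psi^p_\sigma(s)$ when
$\psi^p_\sigma(s)<\kappa_\tau$, and $\varphi^p_\tau(s)=0$ otherwise.
\end{enumerate}
A scheme is {\em small\/} ({\em full}, respectively) if all its systems are. For
schemes $p,q$ on $\cS$ we write $p\leq q$ if $a^q_\sigma$ extends $a^p_\sigma$ for
every $\sigma\in\cS$.
\end{definition}

\begin{observation}
\label{local}
\begin{enumerate}
\item If $p\leq q$ are schemes on $\cS$, then
$\varphi^p_\sigma\subseteq\varphi^q_\sigma$ and
$\psi^p_\sigma\subseteq\psi^q_\sigma$ for all $\sigma\in\cS$.
\item The coordinatewise union of a non-empty directed family of schemes on $\cS$
is a scheme on $\cS$.
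\end{enumerate}
\end{observation}

\begin{proof}
Both parts are shown by induction on the length of $\sigma$, using the remark after
Definition \ref{system}. In (2), the functions $\varphi_\sigma,\psi_\sigma$ of the
union are the unions of the corresponding functions, because each instance of
$(\boxtimes)_1$--$(\boxtimes)_3$ and each value of $\psi_\sigma$ involves finitely
many points and ordinals, and so is settled in one member of the family.
\end{proof}

\begin{proposition}
\label{countable}
Assume that $p$ is a full scheme on $\cT$. For $\sigma\in\cT$ with $\mu_\sigma$
singular and for $s\in Q(\lambda)$ let
$n_\sigma(s)=\min\{n<\omega:\psi^p_\sigma(s)<\mu_\sigma^{(n)}\}$, and put
\[\Phi(p)=\{\psi^p_\sigma:\mu_\sigma=\omega\}\cup
\{n_\sigma:\mu_\sigma\mbox{ is singular}\}.\]
Then $\Phi(p)$ is a countable family of functions from $Q(\lambda)$ to $\omega$,
and there is no triad on which all members of $\Phi(p)$ are tame.
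\end{proposition}

\begin{proof}
Suppose that all members of $\Phi(p)$ are tame on $\bar{A}$. By induction on
$\kappa_\sigma$ we show that $\varphi^p_\sigma$ is tame on $\bar{A}$. By Lemma
\ref{descent} it suffices to show this for $\psi^p_\sigma$.
\medskip

\noindent {\sc Case 1}:\quad $\mu_\sigma=\omega$.\\
Then $\psi^p_\sigma\in\Phi(p)$.
\medskip

\noindent {\sc Case 2}:\quad $\mu_\sigma$ is a successor.\\
Then $\psi^p_\sigma=\varphi^p_\tau$ for the child $\tau$ of $\sigma$, and the
inductive hypothesis applies.
\medskip

\noindent {\sc Case 3}:\quad $\mu_\sigma$ is singular.\\
Let $S$ be a test set. Since $n_\sigma$ is tame, there is $n<\omega$ such that
$\psi^p_\sigma(s)<\mu_\sigma^{(n)}$ for all $s\in S$. Let
$\tau=\sigma\conc\langle\mu_\sigma^{(n)}\rangle$. Then $\psi^p_\sigma$ and
$\varphi^p_\tau$ agree on $S$, so by the inductive hypothesis $\psi^p_\sigma$ takes
finitely many values there.
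\medskip

For the root $\sigma$ we get a contradiction with Observation \ref{obs}(2).
\end{proof}

\section{Forcing a full scheme}
In addition to Assumption \ref{hyp}, in this section we assume that the ground
model $\bV$ satisfies GCH.

\begin{definition}
Let $\bbP$ be the set of all small schemes on $\cT$, ordered as in Definition
\ref{scheme}. For a regular cardinal $\kappa\leq\lambda$ let
\[\cT^\kappa=\{\sigma\in\cT:\kappa_\sigma>\kappa\}.\]
This is a subtree, and $\bbP^\kappa$ denotes the ordered set of all small schemes
on it.
\end{definition}

So $\bbP^\omega=\bbP$, while $\bbP^\lambda$ is trivial. The weakest condition has
all domains empty and all heights equal to $0$.

\begin{lemma}
\label{dense}
If $p\in\bbP$, $\sigma\in\cT$, $x<\lambda$ and $\gamma<\kappa_\sigma$, then there
is $q\geq p$ with $x\in w^q_\sigma$ and $\delta^q_\sigma>\gamma$. Consequently,
the union of a generic filter on $\bbP$ is a scheme on $\cT$ in which $a_\sigma$
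has domain $\lambda$ and height $\kappa_\sigma$ for every $\sigma$.
\end{lemma}

\begin{proof}
We change $p$ only at the finitely many initial segments $\tau$ of $\sigma$,
starting from the root. When we reach $\tau$, the point $x$ is already in the
domain of its parent (if there is one). So $(\circledast)_2$ or $(\circledast)_4$
defines a function $\varphi$ on $Q(w^p_\tau\cup\{x\})$, and it extends
$\varphi^p_\tau$ by Observation \ref{local}(1). If $x\notin w^p_\tau$, apply Lemma
\ref{amalg} to $a^p_\tau$ and the system with domain $\{x\}$, height
$\delta^p_\tau$, empty $k$ and $t$ constantly $0$. If $x\in w^p_\tau$, apply it to
two copies of $a^p_\tau$. At $\tau=\sigma$ we take $\gamma_0=\gamma$.

At all other nodes the old systems still satisfy the demands of Definition
\ref{scheme}, since their functions $\varphi$ have not changed. The last assertion
follows from Observation \ref{local}(2).
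\end{proof}

\begin{lemma}
\label{closed}
For regular $\kappa\leq\lambda$, every increasing sequence in $\bbP^\kappa$ of
length at most $\kappa$ has an upper bound.
\end{lemma}

\begin{proof}
The union is a scheme by Observation \ref{local}(2). It is small, because for
$\sigma\in\cT^\kappa$ the cardinal $\kappa_\sigma$ is regular and larger than
$\kappa$.
\end{proof}

\begin{lemma}
\label{glue}
Suppose that $\kappa\leq\lambda$ is regular, $p^0,p^1\in\bbP$, $r\in\bbP^\kappa$
and
\begin{enumerate}
\item[(a)] $p^0\rest\cT^\kappa\leq r$ and $p^1\rest\cT^\kappa\leq r$,
\item[(b)] $a^{p^0}_\tau$ and $a^{p^1}_\tau$ are aligned for every
$\tau\in\cT\setminus\cT^\kappa$.
\end{enumerate}
Then there is $q\in\bbP$ such that $p^0\leq q$, $p^1\leq q$ and
$q\rest\cT^\kappa=r$.
\end{lemma}

\begin{proof}
Put $q\rest\cT^\kappa=r$. For $\tau\notin\cT^\kappa$ we let
$w^q_\tau=w^{p^0}_\tau\cup w^{p^1}_\tau$, and we define $a^q_\tau$ by recursion on
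the length of $\tau$.

If $\tau$ has a parent $\sigma$, then $a^q_\sigma$ has been defined and it extends
both $a^{p^0}_\sigma$ and $a^{p^1}_\sigma$, so $w^q_\tau\subseteq w^q_\sigma$.
Hence $(\circledast)_4$ (or $(\circledast)_2$, if $\tau$ is the root) determines
$\varphi^q_\tau$ on $Q(w^q_\tau)$. By Observation \ref{local}(1), applied to the
proper initial segments of $\tau$, this function extends $\varphi^{p^0}_\tau$ and
$\varphi^{p^1}_\tau$. Thus $a^{p^0}_\tau,a^{p^1}_\tau$ are aligned small
$(\kappa_\tau,\varphi^q_\tau)$--systems, and Lemma \ref{amalg} provides
$a^q_\tau$.
\end{proof}

The case $p^0=p^1$ of Lemma \ref{glue} shows that $p\mapsto p\rest\cT^\kappa$ is a
projection from $\bbP$ to $\bbP^\kappa$. Therefore a generic filter
$G\subseteq\bbP$ induces a generic filter $H\subseteq\bbP^\kappa$, and $\bV[G]$ is
a generic extension of $\bV[H]$ via
\[\bbP/H=\{p\in\bbP:p\rest\cT^\kappa\in H\}.\]

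\begin{lemma}
\label{cc}
Let $\kappa$ be regular, $\omega<\kappa\leq\lambda$, and let
$H\subseteq\bbP^\kappa$ be generic over $\bV$. Then $\bbP/H$ satisfies the
$\kappa^+$--cc in $\bV[H]$.
\end{lemma}

\begin{proof}
We work in $\bV[H]$. By Lemma \ref{closed} this model has no new
$\kappa$--sequences of ordinals, so in it $\kappa$ is regular and
$\kappa^{<\kappa}=\kappa$.

Let $p_\xi\in\bbP/H$ for $\xi<\kappa^+$. Since $\cT$ is countable and $\kappa$ is
regular and uncountable, the sets
\[W_\xi=\bigcup\{w^{p_\xi}_\tau:\tau\in\cT\setminus\cT^\kappa\}\]
have size less than $\kappa$. By the $\Delta$--system lemma we may assume that they
form a $\Delta$--system with root $W$. Let the {\em trace\/} of $p_\xi$ be the
sequence which assigns to each $\tau\in\cT\setminus\cT^\kappa$ the tuple
\[\Big(w^{p_\xi}_\tau\cap W,\ \ \delta^{p_\xi}_\tau,\ \
k^{p_\xi}_\tau\rest[w^{p_\xi}_\tau\cap W]^2,\ \
t^{p_\xi}_\tau\rest\big((w^{p_\xi}_\tau\cap W)\times\delta^{p_\xi}_\tau\big)\Big).\]
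Each of these tuples has at most $\kappa^{<\kappa}=\kappa$ possible values, so
there are at most $\kappa^{\aleph_0}=\kappa$ traces. Choose $\xi\neq\xi'$ such that
$p_\xi$ and $p_{\xi'}$ have the same trace.

For $\tau\notin\cT^\kappa$ we have
$w^{p_\xi}_\tau\cap w^{p_{\xi'}}_\tau\subseteq W$, so the systems
$a^{p_\xi}_\tau$ and $a^{p_{\xi'}}_\tau$ are aligned. Pick $r\in H$ stronger than
both $p_\xi\rest\cT^\kappa$ and $p_{\xi'}\rest\cT^\kappa$. Lemma \ref{glue} gives a
common extension $q$ of $p_\xi,p_{\xi'}$ with $q\rest\cT^\kappa=r$, and then
$q\in\bbP/H$.
\end{proof}

\begin{proposition}
\label{full}
The forcing notion $\bbP$ preserves cofinalities, adds no countable sequences of
ordinals, and adds a full scheme on $\cT$.
\end{proposition}

\begin{proof}
Lemma \ref{closed} for $\kappa=\omega$ shows that no countable sequences of
ordinals are added. Let $G\subseteq\bbP$ be generic, and suppose towards
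contradiction that a regular cardinal $\theta$ of $\bV$ has cofinality
$\kappa<\theta$ in $\bV[G]$. Then $\kappa$ is regular in $\bV$, and
$\kappa>\omega$.

If $\kappa\leq\lambda$, let $H\subseteq\bbP^\kappa$ be induced by $G$. By Lemma
\ref{closed}, $\theta$ has cofinality above $\kappa$ in $\bV[H]$. By Lemma
\ref{cc}, every function from $\kappa$ to $\theta$ in $\bV[G]$ is then bounded, a
contradiction. If $\kappa>\lambda$, we get the same contradiction from the
$\lambda^+$--cc of $\bbP$ (Lemma \ref{cc} applied to $\lambda$).

So cofinalities and cardinals are preserved, and by Lemma \ref{dense} the union of
$G$ is a full scheme on $\cT$.
\end{proof}

\section{Forcing the coloring of pairs}
It remains to use $(\spadesuit)$ at $\omega$, this time for countably many
functions at once. In Definition \ref{Qdef} and Lemma \ref{Qlem} we fix functions
$\varphi_m:Q(\lambda)\longrightarrow\omega$ (for $m<\omega$); GCH is not assumed
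there.

\begin{definition}
\label{Qdef}
Let $\bbQ$ be the set of all triples $(w,h,b)$ such that
\begin{enumerate}
\item[$(\otimes)_1$] $w\subseteq\lambda$ is finite,
$h:[w]^2\longrightarrow\omega$, and $b$ is a finite sequence of natural numbers,
\item[$(\otimes)_2$] $\varphi_m(s)\leq\max\{h^+(s),b(m)\}$ for all $m<|b|$ and
$s\in Q(w)$.
\end{enumerate}
The order is coordinatewise inclusion.
\end{definition}

\begin{lemma}
\label{Qlem}
The forcing notion $\bbQ$ has the Knaster property and is of size $\lambda$. It
adds at least $\lambda$ reals, and it adds functions
$h:[\lambda]^2\longrightarrow\omega$ and $b:\omega\longrightarrow\omega$ such that
\begin{enumerate}
\item[$(\otimes)$] $\varphi_m(s)\leq\max\{h^+(s),b(m)\}$ for all $m<\omega$ and
$s\in Q(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(w^0,h^0,b)$ and $(w^1,h^1,b)$ are conditions and $h^0\cup h^1$ is a
function. Let $N<\omega$ be above all $\varphi_m(s)$ with $m<|b|$ and
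$s\in Q(w^0\cup w^1)$. Extend $h^0\cup h^1$ to $h$ by giving arbitrary values
$\geq N$ to the pairs new for $w^0,w^1$. Each $s\in Q(w^0\cup w^1)$ belongs to
$Q(w^0)\cup Q(w^1)$ or satisfies $h^+(s)\geq N$. Hence $(w^0\cup w^1,h,b)$ is a
common extension. Together with the $\Delta$--system lemma this gives the Knaster
property.

Taking $w^1=\{x\}$, we see that any point may be added to a condition. Also, $b$
may always be made longer, by appending a number larger than all values of
$\varphi_{|b|}$ on $Q(w)$. So the generic $h$ and $b$ are total, and they satisfy
$(\otimes)$.

Finally, let $\omega\leq x<x'<\lambda$. To a condition whose domain contains $x$
and $x'$ we may add a new point $n<\omega$ so that $h(n,x)\neq h(n,x')$. Thus the
reals $\langle h(n,x):n<\omega\rangle$, for $\omega\leq x<\lambda$, are pairwise
distinct.
\end{proof}

We may now put the pieces together.

\begin{theorem}
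\label{main}
Assume that
\begin{enumerate}
\item GCH holds, and
\item $\lambda<\aleph_{\omega_1}$ is a successor cardinal.
\end{enumerate}
Then there is a forcing extension with the same cardinals and cofinalities in which
$2^{\aleph_0}=\lambda$ and $(\heartsuit)_\lambda$ holds. Moreover,
$(\heartsuit)_\lambda$ remains true in every further ccc extension.
\end{theorem}

\begin{proof}
Let $G\subseteq\bbP$ be generic over $\bV$ and let $p$ be the full scheme given by
Proposition \ref{full}. In $\bV[G]$ enumerate $\Phi(p)$ as
$\{\varphi_m:m<\omega\}$, with repetitions if needed, and force with the
corresponding $\bbQ$. Cofinalities are preserved at both steps. In $\bV[G]$ we have
$\lambda^{\aleph_0}=\lambda$, so by Lemma \ref{Qlem} the final model satisfies
$2^{\aleph_0}=\lambda$.

Work in the final model, or in any ccc extension of it. There $p$ is still a full
scheme, $\Phi(p)$ is unchanged, and $h,b$ still satisfy $(\otimes)$. Suppose that
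$h$ takes finitely many values on the edges of a triad $\bar{A}$. By Observation
\ref{obs}(1), $h^+$ is tame on $\bar{A}$. By $(\otimes)$, each $\varphi_m$ is then
bounded on each test set of $\bar{A}$, so it is tame. This contradicts Proposition
\ref{countable}. Hence $h$ witnesses $(\heartsuit)_\lambda$.
\end{proof}

\section{Sums of three sets in Abelian groups}
Monochromatic infinite sumsets $X+X$ in the reals were studied by Hindman, Leader
and Strauss \cite{HLS} and by Komj\'ath, Leader, Russell, Shelah, Soukup and
Vidny\'anszky \cite{KLRSSV}. For sums of different sets, the relevant cardinals are
the $\Theta_d$. Indeed, if $\bbH$ is an Abelian group of size at least $\Theta_3$
and $c:\bbH\longrightarrow\omega$, then the coloring $(x,y,z)\mapsto c(x+y+z)$
yields infinite sets $X,Y,Z$ such that $c$ is constant on $X+Y+Z$.

To go in the other direction we use independence, as in \cite{RoSh}, to read
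information about the summands off their sum. Coloring by coefficients in a direct
sum is a familiar device, see for instance \cite[Theorem 5]{FSV}.

\begin{proposition}
\label{groups}
Assume that $\lambda$ is an uncountable cardinal, $(\heartsuit)_\lambda$ holds, and
$\bbH$ is an Abelian group with $|\bbH|\leq\lambda$. Then there is a coloring of
$\bbH$ with countably many colors which takes infinitely many values on
$X_0+X_1+X_2$ whenever $X_0,X_1,X_2\subseteq\bbH$ are infinite.
\end{proposition}

\begin{proof}
The group $\bbH$ embeds in a divisible group of size at most $\lambda$, and a
divisible Abelian group is a direct sum of countable groups (see Fuchs
\cite[Chapter IV]{Fu}). So we may assume that $\bbH=\bigoplus_{\xi<\lambda}K$,
where $K$ is a fixed countable Abelian group containing the rationals and all
Pr\"ufer groups. Let $h$ witness $(\heartsuit)_\lambda$. The color of $v\in\bbH$ is
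the triple
\[\Big(|\supp(v)|,\ \ \{v(\xi):\xi\in\supp(v)\},\ \
\max\big(\{0\}\cup\{h(u):u\in[\supp(v)]^2\}\big)\Big).\]
Suppose that only finitely many colors appear on $X_0+X_1+X_2$.

Let $i<3$. A translation of $X_i$ is included in $X_0+X_1+X_2$. Therefore the
supports of the elements of $X_i$ have bounded size, and all their coefficients lie
in one finite subset of $K$. In particular, each support occurs only finitely many
times in $X_i$. Shrinking $X_i$, we may assume that the supports of its elements
are distinct and form an infinite $\Delta$--system with root $R_i$, and that all
sets $\supp(v)\setminus R_i$ (for $v\in X_i$) are non-empty.

A finite subset of $\lambda$ meets only finitely many of the sets
$\supp(v)\setminus R_i$, $v\in X_i$. So, listing the pairs $(i,n)\in 3\times\omega$
in order type $\omega$, we may choose $v^n_i\in X_i$ such that
$\supp(v^n_i)\setminus R_i$ is disjoint from $R_0\cup R_1\cup R_2$ and from the
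supports of all elements chosen earlier. Pick
$\xi^n_i\in\supp(v^n_i)\setminus R_i$. Then $\xi^n_i\notin\supp(v^m_j)$ whenever
$(j,m)\neq(i,n)$. Consequently, the sets $A_i=\{\xi^n_i:n<\omega\}$ form a triad,
and
\[\xi^{n_0}_0,\xi^{n_1}_1,\xi^{n_2}_2\in
\supp\big(v^{n_0}_0+v^{n_1}_1+v^{n_2}_2\big)
\qquad\mbox{for all }n_0,n_1,n_2<\omega.\]
Thus every edge of this triad lies in the support of an element of $X_0+X_1+X_2$.
By the third coordinate of the color, $h$ is bounded on these edges, a
contradiction.
\end{proof}

\section{Conclusions and Questions}

\begin{conclusion}
\label{conclu}
Assume GCH and let $\alpha<\omega_1$, $\lambda=\aleph_{\alpha+1}$. Then in a
cofinality preserving forcing extension $2^{\aleph_0}=\lambda$ and
\begin{enumerate}
\item $\Theta_d>\lambda$ for every $d\geq 3$,
\item there is a coloring of $\lambda^6$ with two colors which is not constant on
any box,
\item there is a coloring of $\bbR$ with countably many colors such that no set
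$X+Y+Z$ with $X,Y,Z\subseteq\bbR$ infinite is monochromatic.
\end{enumerate}
\end{conclusion}

\begin{proof}
Take the model of Theorem \ref{main} and let $h$ witness $(\heartsuit)_\lambda$.

\noindent (1)\quad Let $f(x,y,z)=\max\{h(x,y),h(x,z),h(y,z)\}$ for distinct
$x,y,z<\lambda$, and let $f$ be $0$ on the other triples. The three sides of any
box contain pairwise disjoint infinite subsets, so $f$ is unbounded on every box.
For $d>3$ ignore the additional coordinates.

\noindent (2)\quad Color $(x_0,\ldots,x_5)$ according to whether
$f(x_0,x_1,x_2)\leq f(x_3,x_4,x_5)$ or not. On a monochromatic box, one of these
two expressions would be bounded by a fixed value of the other. This is impossible
by the proof of (1).

\noindent (3)\quad Apply Proposition \ref{groups}.
\end{proof}

\begin{conclusion}
If ZFC is consistent and $d\geq 3$, then ZFC proves neither
$\Theta_d\leq\aleph_{d+1}$ nor $\Theta_d\leq\aleph_\omega$. The same is true of ZFC
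with Martin's Axiom and the negation of CH.
\end{conclusion}

\begin{proof}
Use Conclusion \ref{conclu}(1) with $\alpha=\omega$. For the second assertion,
force Martin's Axiom by a ccc forcing notion over that model and use the last
sentence of Theorem \ref{main}.
\end{proof}

In contrast, adding Cohen reals to a model of GCH keeps $\Theta_3$ below
$\aleph_\omega$, by \cite[Theorem 5.4]{LH}. So the assertion in Conclusion
\ref{conclu}(3) is not decided by $2^{\aleph_0}=\aleph_{\omega+1}$.

The restriction $\lambda<\aleph_{\omega_1}$ made the tree $\cT$ countable. This was
needed in Section 5, where a single coloring of pairs had to control all members of
$\Phi(p)$. We do not know if the restriction is necessary.

\begin{problem}
Can $\Theta_3$ be made larger than an arbitrary given cardinal by a cofinality
preserving forcing? In particular, is $\Theta_3>\aleph_{\omega_2}$ consistent?
\end{problem}

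For two colors, our argument doubles the dimension.

\begin{problem}
What is the least $d$ such that, consistently, some coloring of
$(\aleph_\omega)^d$ with two colors is not constant on any box? By Conclusion
\ref{conclu}(2) it is at most $6$.
\end{problem}

\end{document}
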